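\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tY}{\widetilde{Y}}

\title{A Lefschetz formula in each degree, and equidistribution of Frobenius eigenvalues in higher dimension}
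\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\cF$ be an irreducible local system of rank two and trivial determinant on a variety of any dimension over a finite field. We show that the Frobenius eigenvalues of each weight on the cohomology of $\Sym^k \cF$ have a limiting distribution as $k \to \infty$ with fixed parity. On a smooth proper variety, every individual cohomology group satisfies an exact trace formula of Lefschetz type for all large $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Serre \cite{Ser97} proved that the eigenvalues of a Hecke operator on cusp forms of growing weight have a limiting distribution. Thorne \cite{Tho15} showed that this is a general property of local systems on curves.
\begin{theorem}[Thorne]\label{thm_thorne}
Let $X_0$ be a smooth, projective, geometrically connected curve of genus at least $2$ over $\bbF_q$, and let $j : U_0 \to X_0$ be a dense open subset. Let $\cF_0$ be a geometrically irreducible lisse sheaf on $U_0$ whose arithmetic and geometric monodromy groups are the same non-trivial connected group. Let $\xi$ run through irreducible representations of this group with fixed central character, tending to infinity away from the walls. Then the eigenvalues of Frobenius on $H^1(X, j_\ast \cF_\xi)$, divided by $q^{1/2}$, become equidistributed for some measure on $S^1$.
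\end{theorem}
The proof works because there is only one non-zero cohomology group, so that the Lefschetz formula computes the moments of its eigenvalues. This fails in higher dimension. Several groups can be large, their eigenvalues lie on concentric circles, and the Lefschetz formula gives only the alternating sum of their moments. That sum does not determine the distribution on any one circle: a measure on one circle and its balayage onto a larger one have the same positive moments. The groups can be separated by polynomials in Frobenius \cite{KM74}, but the degrees of these polynomials grow with $\xi$.

We separate the groups for local systems of rank two, in every dimension. Our data are as follows:
\begin{itemize}
\item A smooth connected variety $U_0$ over $\bbF_q$, and an irreducible lisse $\overline{\bbQ}_l$-sheaf $\cF_0$ on $U_0$ of rank $2$ and trivial determinant.
\item A separated $\bbF_q$-scheme $Y_0$ of finite type, and an arbitrary morphism $Y_0 \to U_0$, along which we pull back $\cF_0$.
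\end{itemize}
By the theorems of Lafforgue and Deligne, the eigenvalues of Frobenius $F$ on $H^i_c(Y, \Sym^k \cF)$ are Weil numbers. For $w \in \bbZ$ we define a signed measure on $S^1$ by
\[ \nu_{w,k} = \sum_i (-1)^i \sum_{\alpha} \delta_{\alpha q^{-w/2}}, \]
where $\alpha$ runs through the eigenvalues of weight $w$ on $H^i_c(Y, \Sym^k \cF)$. It records the zeros and poles of $L(Y_0, \Sym^k \cF_0, T)$ on the circle $|T| = q^{-w/2}$.
\begin{theorem}\label{thm_general}
Let $w, n \in \bbZ$. The moments $\int z^n \, d\nu_{w,k}$ satisfy a linear recurrence in $k$ with constant coefficients, and there are constants $c^+, c^-$ such that
\[ \int z^n \, d\nu_{w,k} = (c^+ + (-1)^k c^-)\, k + O(1). \]
The measures $\nu_{w,k}/(k+1)$ converge weakly as $k \to \infty$ through integers of fixed parity.
\end{theorem}
In the smooth and proper case we obtain an exact formula.
\begin{theorem}\label{thm_proper}
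Suppose that $Y_0$ is smooth and proper. There is an integer $k_0$ with the following properties.
\begin{enumerate}
\item For each $i$ and each $n \in \bbZ$, there is a finitely supported function $c_{i,n}$ on the conjugacy classes of $\SU_2$ such that, for all $k \geq k_0$,
\[ \tr( F^n \mid H^i(Y, \Sym^k \cF) ) = \sum_{\gamma} c_{i,n}(\gamma) \tr \Sym^k(\gamma). \]
\item Fix $i$ and the parity of $k$. Either $H^i(Y, \Sym^k \cF) = 0$ for all $k \geq k_0$, or its dimension is asymptotic to a positive multiple of $k$ and the eigenvalues of $q^{-i/2} F$ become equidistributed for a probability measure on $S^1$.
\item There are a finite \'etale cover $Y'_0 \to Y_0$ and integers $b_i$ such that $\dim H^i(Y', \Sym^k \cF) = b_i (k+1)$ for all $i$ and all $k \geq k_0$.
\end{enumerate}
\end{theorem}
For $n \geq 1$, the Lefschetz formula expresses the alternating sum of the traces in (1) as a finite sum of characters, indexed by $Y_0(\bbF_{q^n})$. The theorem says that each degree has a formula of this shape on its own, although no set of points is available to index it. Part (2) is a generic vanishing theorem: sublinear growth forces vanishing.

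For Shimura varieties, formulae of this kind come from the theory of automorphic forms. Here there is no Hecke action, and $Y_0$ need not lift to characteristic zero. For sheaves of rank one, the variation of individual cohomology groups in characteristic $p$ has been studied by Esnault and Kerz \cite{EK21}. For semi-simple monodromy, the closest general result that we know is Fu's estimate \cite{Fu24} for the homology of Iwasawa modules, which determines Betti numbers up to a bounded error. We use that estimate, and also his idea of passing to the completed enveloping algebra of Ardakov and Wadsley \cite{AW13}. Our results do not cover monodromy groups of higher rank, and we do not identify the limiting measures by counting points; see \S \ref{sec_examples}.

The proof uses the companions of $\cF_0$ at many primes $l$ simultaneously. For each $l$, we show that the trace on a single cohomology group is an $l$-adic analytic function of $k$, which involves only $O(l)$ of the $l^2 - 1$ possible tame characters. These traces are algebraic numbers independent of $l$, and the congruences just found make their Hankel determinants highly divisible. Because $\sum (\log l)/l$ diverges, the determinants vanish. This last step is the method of Borel, Dwork, P\'olya and Bertrandias \cite[Ch. 5]{Ami75}; it has been used with many primes in the study of pseudo-polynomials \cite{PZ84}.

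The rationality criterion is proved in \S \ref{sec_sequences}, and the necessary facts about Iwasawa modules in \S \ref{sec_modules}. Theorem \ref{thm_general} is proved in \S \ref{sec_frobenius} and Theorem \ref{thm_proper} in \S \ref{sec_proper}. The last section contains examples.

\subsection{Notation}
Objects over $\bbF_q$ carry a subscript $0$, which is dropped after extension of scalars to $\overline{\bbF}_q$. We write $p$ for the characteristic and $F$ for geometric Frobenius. We take $\overline{\bbQ} \subset \bbC$, and fix embeddings $\overline{\bbQ} \to \overline{\bbQ}_l$ as needed. A Weil number of weight $w$ is an algebraic number all of whose conjugates have absolute value $q^{w/2}$.

It is convenient to use the variable $s = k+1$. We write $V_s$ for the $s$-dimensional representation $\Sym^{s-1}$ of $\SL_2$, and also for the sheaves associated to it. Its character, on an element with eigenvalues $z^{\pm 1}$, is
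\[ \chi_s = \frac{z^s - z^{-s}}{z - z^{-1}}. \]
This is a polynomial in $z + z^{-1}$ for every $s \in \bbZ$, and $\chi_{-s} = -\chi_s$. The phrase `for large $s$' always refers to positive $s$.

\section{Recurrent sequences}\label{sec_sequences}

A sequence $a(s)$, $s \geq 1$, is \emph{recurrent} if $\sum a(s) z^s$ is a rational function. Equivalently, it agrees for large $s$ with an exponential polynomial $\sum_\gamma P_\gamma(s) \gamma^s$, where the $\gamma$ are non-zero. We write $S$ for the shift operator $(Sa)(s) = a(s+1)$.

Let $l \geq 7$ be a prime. Let $K$ be a finite extension of $\bbQ_l$ containing $l^{1/4}$ and all quadratic extensions of $\bbQ_l$. Let $R$ be the Banach algebra of power series in $s$ over $K$ which converge on the disc $|s| \leq l^{1/4}$. It is a principal ideal domain, and its non-zero elements have finitely many zeros. If $|u - 1| \leq l^{-1/2}$, then $u^s = \exp(s \log u)$ belongs to $R$, because $1/4 > 1/(l-1)$.
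\begin{definition}
A function $f : \bbZ \to K$ is \emph{$l$-analytic} if it can be written as
\[ f(s) = \sum_{\zeta^{l^2-1} = 1} \zeta^s r_\zeta(s), \qquad r_\zeta \in R. \]
The $r_\zeta$ are then unique. The \emph{spectrum} of $f$ is the set of $\zeta$ with $r_\zeta \neq 0$.
\end{definition}
Equivalently, $f$ is given by an element of $R$ on each class modulo $l^2 - 1$. An $l$-analytic function which vanishes for large $s$ vanishes identically. It follows that if $f$ agrees with an exponential polynomial for large $s$, then it does so for all $s \in \bbZ$, since both satisfy the same recurrence.

We say that a prime $\lambda$ of a number field $E$ has degree one if $E_\lambda = \bbQ_l$.
\begin{proposition}\label{prop_criterion}
Let $a(s)$ be a sequence in a number field $E$. Suppose that there are positive integers $M$, $d$ with the following properties.
\begin{enumerate}
\item For each $s$, $M^s a(s)$ is an algebraic integer, and all conjugates of $a(s)$ have absolute value at most $M^s$.
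\item For all but finitely many primes $\lambda$ of degree one, $a(s)$ agrees for large $s$ with an $l$-analytic function whose spectrum has at most $dl$ elements.
\end{enumerate}
Then $a(s)$ is recurrent.
\end{proposition}
\begin{proof}
By the Chebotarev theorem, we can choose a finite set of primes $\lambda$ as in (2), with distinct residue characteristics $l \nmid M$, such that
\[ \frac{1}{4d} \sum_\lambda \frac{\log l}{l} > 2 [E : \bbQ] \log M. \]
Choose $s_0$ so that, for each of them, the agreement in (2) holds for $s \geq s_0$. Let $\Delta_r = \det( a(s_0 + i + j) )_{0 \leq i, j < r}$. By (1), $M^{r(s_0 + r - 1)} \Delta_r$ is an algebraic integer, and its norm $N_r$ satisfies
\[ |N_r| \leq \exp\big( 2 [E:\bbQ]\, r^2 \log M + O(r \log r) \big). \]
Fix one of the chosen primes. Let $g \in \cO_K[x]$ be monic of degree $dl$ and vanish on the spectrum. On $R$, the operator $S$ is an isometry and $S - 1$ has norm at most $l^{-1/4}$. Therefore
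\[ |(g(S)^m a)(s)|_\lambda \leq C\, l^{-m/4} \qquad (m \geq 0,\ s \geq s_0). \]
If $i = m\,dl + i'$ with $0 \leq i' < dl$, put $g_i = x^{i'} g^m$. This is monic of degree $i$, so row and column operations give $\Delta_r = \det( (g_i(S) g_j(S) a)(s_0) )$. Hence $N_r$ is divisible by $l$ to a power at least $r^2/(4dl) - O(r)$.

By the choice of primes, $N_r = 0$ for all large $r$. Kronecker's criterion now shows that $a(s)$ is recurrent.
\end{proof}
Let $\Gamma = \SL_2(\bbZ_l)$, and let $\Gamma'$ be its principal congruence subgroup of level $l^2$. Let $\Lambda = \bbZ_l[[\Gamma]]$ and $\Lambda' = \bbZ_l[[\Gamma']]$. We regard an element $\mu \in \Lambda[1/l]$ as a bounded measure on $\Gamma$, and put
\[ \widehat{\mu}(s) = \int_\Gamma \chi_s \, d\mu \qquad (s \in \bbZ). \]
This is an odd function of $s$, equal to $\tr(\mu \mid V_s)$ when $s \geq 1$. Let $\Sigma \subset K$ be the set of roots of unity of order dividing $l-1$ or $l+1$. It has fewer than $2l$ elements.
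\begin{proposition}\label{prop_measures}
\begin{enumerate}
\item The function $\widehat{\mu}$ is $l$-analytic, with spectrum contained in $\Sigma$. If $\mu \in \Lambda'[1/l]$, then $\widehat{\mu} \in R$.
\item Suppose that $q^{1/2} \in \bbZ_l^\times$, and let $v(s) = \sum_{|m| \leq e} q^{ms/2} \widehat{\mu}_m(s)$ with $\mu_m \in \Lambda[1/l]$. Suppose that $v$ is an exponential polynomial $\sum_\gamma P_\gamma(s) \gamma^s$. Then $P_\gamma$ has degree at most $1$ if $\gamma = \pm q^{m/2}$ with $|m| \leq e$, and is constant otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
An eigenvalue of an element of $\Gamma$ has the form $z = \zeta u$ with $\zeta \in \Sigma$ and $|u - 1| \leq l^{-1/2}$. If $\zeta \neq \pm 1$, then $z - z^{-1}$ is a unit, and $\chi_s \in \zeta^s R + \zeta^{-s} R$. If $\zeta = \pm 1$, then $\chi_s = \zeta^{s-1} \sinh(s\theta)/\sinh(\theta)$ with $\theta = \log u$, and this lies in $\zeta^s R$. These formulae define a continuous map from $\Gamma$ to the Banach space $\bigoplus_{\zeta \in \Sigma} \zeta^s R$, which takes $\Gamma'$ into $R$. Integrating proves (1).

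For (2), let $g(x) = \prod_{|m| \leq e} (x^2 - q^m)$ and $v' = g(S) v$. It is enough to show that the coefficients of the exponential polynomial $v'$ are constant. We have
\[ (S^2 - q^m)( q^{ms/2} \chi_s ) = q^{m(s+2)/2} ( z^{s+1} + z^{-s-1} ). \]
It follows that $|(h(S) v')(0)| \leq C \sup_{x \in \cO_K} |h(x)|$ for every polynomial $h$ over $\overline{\bbQ}_l$.

If the coefficient of $\gamma^s$ in $v'$ is not constant, then $h_0(S) v' = s \gamma^s$ for some polynomial $h_0$. Applying the inequality to $h h_0$ gives $|h'(\gamma)| \leq C' \sup_{\cO_K} |h|$ for all $h$. This is false: take $h = (x - \gamma) h_1$, where $h_1$ approximates, uniformly on the compact set $\cO_K \cup \{\gamma\}$, the characteristic function of a small neighbourhood of $\gamma$.
\end{proof}

\section{Modules over the Iwasawa algebra of $\SL_2(\bbZ_l)$}\label{sec_modules}

We keep the notation of \S \ref{sec_sequences}. Since $\Gamma$ has no element of order $l$, the rings $\Lambda$ and $\Lambda'$ are Noetherian of finite global dimension, and $\Lambda'$ is a local domain. Modules over these rings are finitely generated right modules. `Torsion' always means torsion over $\Lambda'$.

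Let $W = \bbQ_l[\Gamma/\Gamma']$. If $M$ is a $\Lambda$-module, then
\[ \Tor_j^{\Lambda'}(M, V_s) = \Tor_j^\Lambda(M, V_s \otimes W), \]
and this contains $\Tor_j^\Lambda(M, V_s)$ as a functorial direct summand.
\begin{proposition}\label{prop_trace}
Let $\varphi$ be an endomorphism of a $\Lambda$-module $M$. There exists $\mu \in \Lambda$ such that
\[ \sum_j (-1)^j \tr( \varphi \mid \Tor_j^\Lambda(M, V_s) ) = \widehat{\mu}(s) \qquad (s \geq 1). \]
The same holds with $\Lambda'$ in place of $\Lambda$.
\end{proposition}
\begin{proof}
We use the Hattori--Stallings trace. Lift $\varphi$ to a finite projective resolution, and extend it by zero to free modules containing the terms as direct summands. Let $\mu$ be the alternating sum of the diagonal entries of the resulting matrices.
\end{proof}
\begin{proposition}\label{prop_tor}
Let $M$ be a $\Lambda'$-module.
\begin{enumerate}
\item We have $\dim \Tor_j^{\Lambda'}(M, V_s) = O(s)$. If $M$ is torsion, these dimensions are bounded.
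\item For large $s$, we have $\Tor_j^{\Lambda'}(M, V_s) = 0$ for all $j \geq 2$. If $M$ is torsion-free, the same holds for $j = 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part is the case $r = 1$ of \cite[Theorem 1.4]{Fu24}, applied to the module induced from $M$ to the congruence subgroup of level $l$. In the second part, a torsion-free module embeds in a free one, so it is enough to treat $j \geq 2$.

Let $\cU^\circ$ be the $l$-adic completion of the enveloping algebra of the lattice $l \cdot \mathfrak{sl}_2(\bbZ_l)$, and let $\cU = \cU^\circ[1/l]$. Then $\overline{\cU} = \cU^\circ / l$ is a commutative polynomial ring in three variables. The exponential series defines a flat homomorphism $\Lambda' \to \cU$, compatible with the actions on $V_s$; see \cite[Proposition 4.7]{ST03} and \cite[\S 10]{AW13}. It therefore suffices to prove the vanishing of $\Tor_j^{\cU}(N, V_s)$ for a finitely generated $\cU$-module $N$.

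Choose a lattice $N^\circ \subset N$, and let $\overline{N} = N^\circ/l$. The dimension and multiplicity of $\overline{N}$ do not depend on the lattice, and we call them the dimension and multiplicity of $N$. Multiplicity in a fixed top dimension is additive in exact sequences. By Nakayama's lemma, $N^\circ$ has projective dimension at most $3$. Moreover, $\Ext^t_{\cU^\circ}(N^\circ, \cU^\circ)/l$ embeds in $\Ext^t_{\overline{\cU}}(\overline{N}, \overline{\cU})$, so $\Ext^t_\cU(N, \cU)$ has dimension at most $3 - t$. There is a spectral sequence
\[ \Ext^r_\cU( \Ext^t_\cU(N, \cU), V_s ) \Rightarrow \Tor_{t-r}^\cU(N, V_s). \]
Let $\Omega \in \cU$ be the Casimir element, normalized to act on $V_s$ by $s^2$. It is now enough to show that if $L$ is a finitely generated left $\cU$-module of dimension at most $1$, then $\Omega - s^2$ is bijective on $L$ for large $s$.

The $\bbQ_l[\Omega]$-torsion submodule of $L$ is finitely generated, so it is killed by a single non-zero polynomial in $\Omega$. We may therefore assume that $\Omega - c$ is injective on $L$ for every $c \in \bbQ_l$. By additivity of multiplicity, its cokernel has dimension $0$, and so is a finite-dimensional representation of $\mathfrak{sl}_2$. Thus $\Omega - c$ is bijective whenever $c$ is not the square of an integer.

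Submodules of the Banach module $L$ are closed, so there is $\delta > 0$ with $\| (\Omega - s^2) x \| \geq \delta \| x \|$ for all $x \in L$. Choose $c$, not the square of an integer, with $|c - s^2| < \delta$. Then $\| (\Omega - c)^{-1} \| \leq \delta^{-1}$, and
\[ \Omega - s^2 = (\Omega - c)\big( 1 + (c - s^2)(\Omega - c)^{-1} \big) \]
is invertible.
\end{proof}
For the rest of this section, $T$ is a torsion $\Lambda$-module with an automorphism $F$. We write
\[ A(s) = T \otimes_\Lambda V_s, \qquad J(s) = \Tor_1^\Lambda(T, V_s), \]
and $A'(s)$, $J'(s)$ for the same groups formed over $\Lambda'$. The individual spaces need not vary analytically with $s$, but their formal difference does.

If $\phi \in R[x]$, we write $\phi_s \in K[x]$ for its value at $s$, and define $\phi^-$ by $\phi^-_s = \phi_{-s}$.
\begin{proposition}\label{prop_factorization}
There is a finite set $\Phi$ of irreducible polynomials in $1 + xR[x]$, stable under $\phi \mapsto \phi^-$ and with leading coefficients in $R^\times$, and there are functions $m_\phi : \bbZ/(l^2-1) \to \bbZ$ and integers $m'_\phi$, such that for large $s$
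\[ \frac{\det(1 - xF \mid J(s))}{\det(1 - xF \mid A(s))} = \prod_{\phi \in \Phi} \phi_s^{m_\phi(s)}, \qquad \frac{\det(1 - xF \mid J'(s))}{\det(1 - xF \mid A'(s))} = \prod_{\phi \in \Phi} \phi_s^{m'_\phi}. \]
We have $m_{\phi^-}(-s) = -m_\phi(s)$ and $m'_{\phi^-} = -m'_\phi$. The spectrum of each $m_\phi$ is contained in $\Sigma$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop_trace} and \ref{prop_tor}, for large $s$ the first quotient equals
\[ \exp \sum_{n \geq 1} \widehat{\mu}_n(s) x^n / n \]
for certain $\mu_n \in \Lambda$. On a class $a$ modulo $l^2 - 1$, this series is the specialization of some $Z_a \in 1 + x R[[x]]$. Infinitely many specializations of $Z_a$ are rational functions of bounded degree. Hence its Hankel matrix has finite rank, and $Z_a$ is rational over the fraction field of $R$. By the lemmas of Fatou and Gauss, it is a product of integral powers of irreducible polynomials in $1 + xR[x]$. The same argument for $F^{-1}$ applies to the reversed polynomials, and shows that the leading coefficients are units. Over $\Lambda'$ the argument is identical, and there is no dependence on $a$. The symmetries hold because the functions $\widehat{\mu}_n$ are odd.

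Let $p_{\phi,n} \in R$ be the sum of the $n$-th powers of the inverse roots of $\phi$. Then $\widehat{\mu}_n(s) = -\sum_\phi m_\phi(s) p_{\phi,n}(s)$ for $n \geq 1$. The sequences $(p_{\phi,n})_{n \geq 1}$ are linearly independent, and each $\widehat{\mu}_n$ has spectrum in $\Sigma$. The same is therefore true of each $m_\phi$.
\end{proof}
For large $s$ the polynomials $\phi_s$ are pairwise coprime. The factors with $m_\phi(s) > 0$ then divide $\det(1 - xF \mid J(s))$, those with $m_\phi(s) < 0$ divide $\det(1 - xF \mid A(s))$, and the two remaining cofactors are equal. A difference of weights allows us to separate $J(s)$ from $A(s)$.
\begin{proposition}\label{prop_separation}
Suppose that $q^{1/2} \in \bbZ_l^\times$. Suppose that there are an integer $i$ and a finite set $B' \subset \overline{\bbQ}^\times$ such that, for large $s$, the eigenvalues of $F$ outside $B' q^{-s/2}$ are Weil numbers of weight $i$ on $A'(s)$ and of weight $i-1$ on $J'(s)$.

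Let $\Theta_s(x)$ be a Laurent polynomial in $x$ whose coefficients are polynomials in $q^{s/2} + q^{-s/2}$ over $\bbQ_l$, of degree at most $e$. Suppose that, for large $s$, it vanishes at every common eigenvalue of $A(s)$ and $J(s)$. Then there is an $l$-analytic function $f$ such that, for large $s$,
\[ f(s) = \tr( \Theta_s(F) \mid J(s) ), \qquad f(-s) = \tr( \Theta_s(F) \mid A(s) ). \]
Its spectrum has at most $2(2e+1)l$ elements.
\end{proposition}
\begin{proof}
Suppose that $m_\phi(a) \neq 0$. We first claim that, for large $s \equiv a$, no inverse root of $\phi_s$ lies in $B' q^{-s/2}$. Otherwise, for some $\beta \in B'$, the analytic function $\phi_s(\beta^{-1} q^{s/2})$ has infinitely many zeros in the class $a$. It then vanishes on the whole class, including its negative members. So for large $s \equiv -a$, the number $\beta q^{s/2}$ is an inverse root of $\phi^-_s$, and hence an eigenvalue on $A(s) \oplus J(s)$. Its absolute value is too large for the hypothesis to allow this.

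Next suppose that $m_\phi(a) > 0$. For large $s \equiv a$, the inverse roots of $\phi_s$ are eigenvalues on $J'(s)$. By the claim, they have weight $i-1$ and do not occur on $A'(s)$. Therefore $m'_\phi > 0$. In the same way, $m_\phi(a) < 0$ implies $m'_\phi < 0$. Thus no function $m_\phi$ changes sign. Define
\[ f(s) = \sum_{\phi \,:\, m_\phi \geq 0} m_\phi(s) \sum_{\phi_s(1/\alpha) = 0} \Theta_s(\alpha), \]
counting roots with multiplicity. The positive and negative power sums of the roots of $\phi$ lie in $R$. Hence $f$ is $l$-analytic, and its spectrum lies in the union of $2e+1$ translates of $\Sigma$. The two formulae follow from the paragraph preceding the proposition, together with $\Theta_{-s} = \Theta_s$ and $m_{\phi^-}(-s) = -m_\phi(s)$.
\end{proof}

\section{Frobenius eigenvalues}\label{sec_frobenius}

We shall use alterations, so we work equivariantly.
\begin{definition}\label{defn_system}
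Let $Y_0$ be a quasi-projective $\bbF_q$-scheme with an action of a finite group $G$, and let $E \subset \overline{\bbQ}$ be a number field containing $q^{1/2}$. A \emph{compatible system} on $(Y_0, G)$ consists of a $G$-equivariant pro-\'etale $\SL_2(\bbZ_l)$-torsor for all but finitely many primes $\lambda$ of $E$ of degree one, such that the associated rank two sheaves $\cF_\lambda$ satisfy the following condition.

If $g \in G$, $m \geq 1$, and $y$ is a fixed point of $gF^m$, then the characteristic polynomial of $gF^m$ on $\cF_{\lambda, y}$ lies in $E[x]$ and is independent of $\lambda$. Its roots are Weil numbers of weight $0$, which become integral after multiplication by $q^m$.
\end{definition}
We are free to enlarge $E$, and we always discard the primes dividing $30p|G|$. Note that $gF^m$ is the Frobenius of a form of $Y$ over $\bbF_{q^m}$, to which the sheaves descend.

We use the following results of Deligne.
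\begin{itemize}
\item The eigenvalues $\alpha$ of $F$ on $H^i_c(Y, V_s)$ are Weil numbers of integer weight at most $i$. If $Y$ is smooth, then the image of $H^i_c$ in $H^i$ is pure of weight $i$ \cite[\S 3.3]{Del80}.
\item The numbers $q^{s-1} \alpha$ are algebraic integers \cite[XXI, 5.2.2]{SGA7}.
\item Suppose that lisse sheaves on an open curve have the same $E$-rational Frobenius polynomials. Then at each point at infinity their semi-simplified local Weil representations have the same character, with values in $E$ \cite[Th\'eor\`eme 9.8]{Del73}. We call this \emph{compatibility at infinity}.
\end{itemize}

Given a compatible system, put $H^i(s) = H^i_c(Y, V_s)^G$. For $w, n \in \bbZ$, define
\[ t_w(n, s) = \sum_i (-1)^i \sum_\alpha \alpha^n, \]
where $\alpha$ runs through the eigenvalues of weight $w$ on $H^i(s)$. By the Lefschetz formula for the maps $gF^m$, the virtual multiset of eigenvalues is independent of $\lambda$ and stable under $\Gal(\overline{\bbQ}/E)$. Hence $t_w(n,s)$ lies in $E$ and is independent of $\lambda$.

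The torsor at $\lambda$ defines a perfect complex of $\Lambda$-modules with an action of $F$. Its derived tensor product with a finite-dimensional representation $V$ of $\Gamma$ is $R\Gamma_c(Y, V)$; see \cite{Wit14}. Write $\tH^i$ for the $G$-invariants in its cohomology. We obtain $F$-equivariant spectral sequences
\begin{equation}\label{eqn_spectral}
\Tor_j^\Lambda( \tH^{i+j}, V ) \Rightarrow H^i_c(Y, V)^G.
\end{equation}
In particular $\dim H^i(s) = O(s)$. Together with integrality, this shows that the sequences $t_w(n, \cdot)$ satisfy condition (1) of Proposition \ref{prop_criterion}. (For $n < 0$, use $\alpha^{-1} = q^{-w} \overline{\alpha}$.) Our aim is the following result.
\begin{theorem}\label{thm_systems}
For every compatible system and all $w, n \in \bbZ$, the sequence $t_w(n, s)$ is recurrent, and has the form $(c + (-1)^s c') s + O(1)$.
\end{theorem}
We begin with a special case. Call a compatible system \emph{good} if it satisfies these conditions:
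\begin{itemize}
\item $Y_0 = X_0 - D_0$, where $X_0$ is smooth and projective and $D_0$ is a strict normal crossings divisor.
\item Every $\cF_\lambda$ has unipotent, non-trivial local monodromy along every component of $D$.
\item For some $\lambda_0$, the torsor at $\lambda_0$ is trivial modulo $l_0$.
\end{itemize}
\begin{proposition}\label{prop_boundary}
For a good system, there is a finite set $B$ of Weil numbers, independent of $\lambda$, with the following property: for large $s$, every eigenvalue of $F$ on $H^i_c(Y, V_s)$ has weight $i$ or lies in $B q^{-s/2}$. The same holds for $V_s \otimes W$, with a set $B'$ which may depend on $\lambda$.
\end{proposition}
\begin{proof}
We may extend the ground field, since we can afterwards take roots of the elements of $B$. So assume that all strata of $D$ are defined over $\bbF_q$. Let $j : Y \to X$ be the inclusion. The kernel of $H^i_c \to H^i$ is a quotient of $H^{i-1}(D, Rj_\ast V_s)$. An eigenvalue whose weight is not $i$ therefore occurs on some $H^\ast_c(D^\circ, R^m j_\ast V_s)$, where $D^\circ$ is a connected stratum lying on exactly $r \geq 1$ components of $D$.

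Along $D^\circ$, inertia acts through $\bbZ_l(1)^r$. Its generators act as commuting non-trivial unipotent elements of $\SL_2$, so they have a common fixed line. Thus $\cL = j_\ast \cF_\lambda|_{D^\circ}$ is lisse of rank one, and the logarithm of monodromy gives $\cL^{\otimes 2} \cong \bbQ_l(1)$. We compute $H^m(\bbZ_l(1)^r, V_s)$ by the Hochschild--Serre sequence for the kernel of the action. This shows that $R^m j_\ast V_s|_{D^\circ}$ is an iterated extension of the sheaves $\cL^{\otimes \pm(s-1)}(-m)$.

For $\lambda_0$, the geometric monodromy of $\cL$ has order at most $2$ and is trivial modulo $l_0$. So $\cL$ is geometrically constant, with Frobenius $\pm q^{-1/2}$. For any $\lambda$, the Frobenius eigenvalue of $\cL$ at a closed point is the smaller of the two local Frobenius eigenvalues of $\cF_\lambda$ on a transversal curve through that point. By compatibility at infinity and the Chebotarev theorem, the same description of $\cL$ holds for every $\lambda$.

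The eigenvalues in question are therefore of the form $\pm q^{m \pm (s-1)/2} \alpha$, where $\alpha$ is an eigenvalue on $H^\ast_c(D^\circ, \bbQ_l)$. Such an $\alpha$ occurs in the cohomology of an intersection of components of $D$. These intersections are smooth and projective, so $\alpha$ lies in a finite set independent of $l$. For large $s$, the positive sign in the exponent is excluded, because $H^i_c$ has weights at most $i$.

Finally, tame inertia acts on $W$ through a finite abelian group, so that $R^m j_\ast (V_s \otimes W) = R^m j_\ast V_s \otimes j_\ast W$. The same argument applies, with $\alpha$ now an eigenvalue on $H^\ast_c(D^\circ, j_\ast W)$.
\end{proof}
\begin{proposition}\label{prop_good}
Theorem \ref{thm_systems} holds for good systems.
\end{proposition}
\begin{proof}
Enlarge $E$ to contain $B$, and let $e = \# B$. Fix an integer $i$, and write $\tau(n,s) = (-1)^i t_i(n,s)$. For large $s$, eigenvalues of weight $i$ occur only on $H^i(s)$. We remove the other eigenvalues of $H^i(s)$ by means of
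\[ \Theta_s(x) = x^n \prod_{\beta \in B} \big( q^{s/2} + q^{-s/2} - x/\beta - \beta/x \big), \]
which vanishes on $B q^{-s/2}$. Let $u_n(s) \in E$ be obtained from $\Theta_s(x)$ by replacing each power $x^{n'}$ by $\tau(n', s)$. It is independent of $\lambda$, and for large $s$ it equals $\tr( \Theta_s(F) \mid H^i(s) )$.

\medskip
\emph{Step 1: $u_n$ is recurrent.} Fix $\lambda$. Let $T^a \subset \tH^a$ be the torsion submodule, and let $A^a(s)$, $J^a(s)$ be the spaces attached to it in \S \ref{sec_modules}. For large $s$, Proposition \ref{prop_tor} shows that $A^a(s)$ injects into $\tH^a \otimes_\Lambda V_s$, that $\Tor_1^\Lambda(\tH^a, V_s) = J^a(s)$, and that (\ref{eqn_spectral}) reduces to exact sequences
\begin{equation}\label{eqn_short}
0 \to \tH^a \otimes_\Lambda V_s \to H^a(s) \to J^{a+1}(s) \to 0.
\end{equation}
Thus $A^a(s)$ is a subspace of $H^a(s)$, and $J^a(s)$ is a quotient of $H^{a-1}(s)$. The same is true over $\Lambda'$, with $V_s \otimes W$ as coefficients. By Proposition \ref{prop_boundary}, each $T^a$ satisfies the hypotheses of Proposition \ref{prop_separation}. Let $f_a$ be the resulting function.

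In the Grothendieck group of $F$-modules, we have
\[ [H^i(s)] = \sum_j (-1)^j [\Tor_j^\Lambda(\tH^i, V_s)] + [J^i(s)] + [J^{i+1}(s)]. \]
Therefore, for large $s$,
\begin{equation}\label{eqn_analytic}
u_n(s) = v(s) + f_i(s) + f_{i+1}(s).
\end{equation}
Here, by Proposition \ref{prop_trace}, $v$ is an odd function of the form $\sum_{|m| \leq e} q^{ms/2} \widehat{\mu}_m(s)$. The right hand side of (\ref{eqn_analytic}) is $l$-analytic, with a spectrum of size at most $6(2e+1)l$. Since $e$ does not depend on $\lambda$, Proposition \ref{prop_criterion} shows that $u_n$ is recurrent.

\medskip
\emph{Step 2: the main term.} Let $\widetilde{u}$ be the exponential polynomial that agrees with $u_n$ for large $s$. Fix $\lambda$ again. Then $\widetilde{u}$ equals the right hand side of (\ref{eqn_analytic}) for all $s \in \bbZ$. For large $s$, its even part is given by
\[ \widetilde{u}(s) + \widetilde{u}(-s) = \tr\big( \Theta_s(F) \mid A^i(s) \oplus J^i(s) \oplus A^{i+1}(s) \oplus J^{i+1}(s) \big). \]
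This space has bounded dimension, and its eigenvalues either have bounded weight or are killed by $\Theta_s$. So the even part is $O(q^{es/2})$ in $\bbC$.

For the odd part, Proposition \ref{prop_trace} applied to $T^a$ shows that $f_a(s) - f_a(-s)$ has the same form as $v$. Hence Proposition \ref{prop_measures}(2) applies to $\widetilde{u}(s) - \widetilde{u}(-s)$. This exponential polynomial is $O(s q^{es/2})$, so it involves only terms $\gamma^s$ with $|\gamma| \leq q^{e/2}$. On the circle $|\gamma| = q^{e/2}$, the coefficients are constant except at $\gamma = \pm q^{e/2}$, where they are at most linear. We conclude that
\begin{equation}\label{eqn_main_term}
q^{-es/2} u_n(s) = (c + (-1)^s c') s + O(1).
\end{equation}

\medskip
\emph{Step 3: removal of $\Theta_s$.} Expanding the product gives a finite sum
\begin{equation}\label{eqn_expansion}
\tau(n,s) = q^{-es/2} u_n(s) + \sum_{m \geq 1} \sum_{n'} c_{m,n'}\, q^{-ms/2} \tau(n', s), \qquad c_{m,n'} \in E.
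\end{equation}
Since $\tau(n', s) = O(s)$, the required asymptotic formula follows from (\ref{eqn_main_term}).

Iterating (\ref{eqn_expansion}) shows that, for any $N$, the sequence $\tau(n,s)$ differs by $O(s q^{-Ns/2})$ from a recurrent sequence in $E$. So there is a non-zero $g \in \cO_E[x]$ for which $b = g(S) \tau(n, \cdot)$ satisfies $b(s) = O(s q^{-Ns/2})$. All conjugates of $b(s)$ are $O(s)$, and $M^{s + \deg g} b(s)$ is integral for an integer $M$ independent of $N$. If $N$ is large enough, taking norms gives $b(s) = 0$ for large $s$. Hence $\tau(n, \cdot)$ is recurrent.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm_systems}]
We use induction on $\dim Y_0$. The functions $t_w$ are additive over $G$-stable stratifications, so we may add or remove $G$-stable closed subsets of smaller dimension. Replacing $G$ by the stabilizer of a component, we may assume that $Y_0$ is integral.

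Choose a prime $\lambda_0$. Replacing $Y_0$ by the torsor at $\lambda_0$ reduced modulo $l_0$, and $G$ by $G \times \SL_2(\bbF_{l_0})$, does not change $H^i(s)$. Passing to a component again, we may assume that this torsor is trivial modulo $l_0$.

We apply de Jong's theorem on Galois alterations \cite[Theorem 5.13]{dJ97} to an equivariant compactification of $Y_0$. It gives the following:
\begin{itemize}
\item a surjection of finite groups $\widetilde{G} \to G$, with kernel $H$;
\item a smooth projective variety $X_0$ with an action of $\widetilde{G}$, and a $\widetilde{G}$-stable strict normal crossings divisor $\widetilde{D}_0$;
\item an equivariant, dominant, generically finite map $\tY_0 = X_0 - \widetilde{D}_0 \to Y_0$, such that $\bbF_q(\tY_0)^H$ is purely inseparable over $\bbF_q(Y_0)$.
\end{itemize}
(If $G$ does not act faithfully, apply the theorem to its image and take a fibre product.) Over a dense open subset, $\tY_0/H \to Y_0$ is a universal homeomorphism. It is therefore enough to treat $(\tY_0, \widetilde{G})$.

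On any curve in $\tY_0$, the local monodromy of $\cF_{\lambda_0}$ is quasi-unipotent and trivial modulo $l_0$, hence unipotent. By compatibility at infinity, the same holds for every $\cF_\lambda$. Tameness along a normal crossings divisor can be tested on curves \cite[Theorem 1.1]{KS10}, so each $\cF_\lambda$ has unipotent monodromy along $\widetilde{D}$. The monodromy along a given component is trivial exactly when the local Frobenius eigenvalues on a transversal curve have weight $0$ \cite[1.8.4]{Del80}. This condition is independent of $\lambda$. Let $D_0$ be the union of the components with non-trivial monodromy. The torsors extend equivariantly to $X_0 - D_0$.

We check the condition of Definition \ref{defn_system} at a new point $y$ fixed by $gF^m$. On the corresponding form of $X$, choose a smooth affine curve $C$ through $y$, defined over $\bbF_{q^m}$, with $C - \{y\} \subset \tY$. Compatibility at infinity shows that the characteristic polynomial at $y$ lies in $E[x]$ and is independent of $\lambda$. Its roots have weight $0$ by \cite[1.8.10]{Del80}. The stalk at $y$ embeds in $H^1_c(C - \{y\}, \cF_\lambda)$, and this gives the required integrality.

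We have obtained a good system on $X_0 - D_0$, which differs from $\tY_0$ by a subset of smaller dimension. Proposition \ref{prop_good} completes the induction.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm_general}]
By \cite[VII.6, VII.7]{Laf02} and \cite{Del12}, the Frobenius eigenvalues of $\cF_0$ at a closed point $x$ are Weil numbers of weight $0$, which become integral after multiplication by $q^{\deg x}$, and the traces all lie in one number field $E$. By \cite[Theorem 1.1]{Dri12}, for each $\lambda \nmid p$ there is a semi-simple lisse $\overline{E}_\lambda$-sheaf with the same Frobenius polynomials.

Since $\cF_0$ is irreducible, some Frobenius element has distinct eigenvalues. We adjoin these and $q^{1/2}$ to $E$. A semi-simple representation with traces in $E_\lambda$, in which some element has distinct eigenvalues in $E_\lambda$, is defined over $E_\lambda$. Choosing lattices at the primes of degree one, we obtain a compatible system on each quasi-projective stratum of $Y_0$, with $G = 1$.

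The measures $\nu_{w,k}$ depend only on the $L$-function, so they can be computed using this system. Their moments are $q^{-nw/2} t_w(n, k+1)$, and their total variation is $O(k)$. The result follows from Theorem \ref{thm_systems} and the density of trigonometric polynomials in $C(S^1, \bbC)$.
\end{proof}

\section{Application to proper varieties}\label{sec_proper}

Now let $Y_0$ be smooth and proper, and take $G = 1$. Fix one prime $\lambda$ of the compatible system just constructed, and let $Y'_0 \to Y_0$ be the associated $\Gamma/\Gamma'$-torsor. The groups $H^i(Y, V_s)$ and $H^i(Y', V_s)$ are pure of weight $i$. In this case the correction terms in (\ref{eqn_analytic}) disappear.
\begin{proposition}\label{prop_no_jump}
For large $s$, we have $\Tor_j^{\Lambda'}(\tH^i, V_s) = 0$ for all $i$ and all $j \geq 1$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_tor}, only $j = 1$ is in question. Suppose that the assertion fails, and take the least $i$ for which it does. Let $A'(s)$ and $J'(s)$ be attached to the torsion submodule of $\tH^i$. As in (\ref{eqn_short}), for large $s$ the space $A'(s)$ is contained in $H^i(Y', V_s)$, and there is an exact sequence
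\begin{equation}\label{eqn_first_jump}
0 \to \tH^{i-1} \otimes_{\Lambda'} V_s \to H^{i-1}(Y', V_s) \to J'(s) \to 0.
\end{equation}
So $A'(s)$ and $J'(s)$ have different weights, and no common eigenvalue. By Proposition \ref{prop_factorization}, they have the same constant dimension $m > 0$ for large $s$, and there is $\delta \in R^\times$ with
\[ \delta(s) = \det(F \mid J'(s)), \qquad \delta(-s) = \det(F \mid A'(s)). \]

By the choice of $i$, the higher Tor groups of $\tH^{i-1}$ vanish for large $s$. The first term of (\ref{eqn_first_jump}) therefore has dimension $bs$, where $b$ is the rank of $\tH^{i-1}$ over $\Lambda'$. We claim that the $l$-adic logarithm of the determinant of $F$ on this term is given by a continuous odd function $\kappa$ on $\bbZ_l$.

To see this, lift $F$ to an automorphism of a minimal free resolution $P_\bullet$ of $\tH^{i-1}$ over $\Lambda'$. Some power $F^N$ is congruent to $1$ modulo the maximal ideal $\mathfrak{m}$ of $\Lambda'$. The logarithm in question is
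\[ \kappa(s) = \frac{1}{N} \sum_j (-1)^j \sum_{r \geq 1} \frac{(-1)^{r-1}}{r} \tr\big( (F^N - 1)^r \mid P_j \otimes_{\Lambda'} V_s \big). \]
Each trace has the form $\widehat{\mu}(s)$ with $\mu \in \mathfrak{m}^r$. It is therefore continuous, odd and divisible by $l^r$. The series converges uniformly, which proves the claim.

The $L$-function of $V_s$ on $Y'_0$ has real coefficients. By purity, so does the characteristic polynomial of $F$ on $H^{i-1}(Y', V_s)$. Its determinant is thus $\pm q^{(i-1)(bs+m)/2}$, and (\ref{eqn_first_jump}) gives
\[ 2\kappa(s) + 2 \log \delta(s) = (i-1)(bs + m) \log q. \]
This holds for large $s$, and so by continuity for all $s \in \bbZ_l$. Adding the identities at $s$ and $-s$, we find that the $l$-adic unit $\delta(s) \delta(-s) q^{-(i-1)m}$ has logarithm zero. It is therefore a root of unity. But for large $s$ it is a Weil number of weight
\[ (i-1)m + im - 2(i-1)m = m. \]
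This contradicts $m > 0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm_proper}]
By purity, the characteristic polynomial of $F$ on each cohomology group is determined by the $L$-function, so we may work at $\lambda$. Choose $k_0$ so that Proposition \ref{prop_no_jump} holds for $s > k_0$. For such $s$ we have $H^i(Y', V_s) = \tH^i \otimes_{\Lambda'} V_s$, and its dimension is $s$ times the rank of $\tH^i$. This proves (3).

Similarly $H^i(Y, V_s) = \tH^i \otimes_\Lambda V_s$, with no higher Tor groups. By Proposition \ref{prop_trace}, there is $\mu \in \Lambda$ such that
\[ \tr( F^n \mid H^i(Y, V_s) ) = \widehat{\mu}(s) \qquad (s > k_0). \]
By Theorem \ref{thm_general}, $\widehat{\mu}$ agrees with an exponential polynomial for large $s$, and hence on all of $\bbZ$. Since $\widehat{\mu}$ is odd, Proposition \ref{prop_measures}(2) with $e = 0$ gives
\[ \widehat{\mu}(s) = (c + (-1)^s c') s + \sum_{z \neq \pm 1} c_z (z^s - z^{-s}), \]
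where the sum is finite and contains one member of each pair $z^{\pm 1}$. As the trace is $O(s)$, every $z$ that occurs has complex absolute value $1$. The right hand side is then a finite combination of values of $\chi_s$ on $\SU_2$. This proves (1).

Take $n = 0$ and fix the parity of $s$. Then $\dim H^i(Y, V_s) = bs + \epsilon(s)$ for $s > k_0$, where $\epsilon$ is odd and almost periodic. If $b = 0$, then $\epsilon$ is non-negative for large $s$. By almost periodicity it is non-negative on the whole parity class, and so, being odd, it vanishes. If $b \neq 0$, then equidistribution follows from Theorem \ref{thm_general} with $w = i$. This proves (2).
\end{proof}

\section{Examples}\label{sec_examples}

Suppose first that $Y_0$ is a smooth curve, with compactification $j : Y_0 \to X_0$. The eigenvalues of weight $1$ are exactly those on $H^1(X, j_\ast \Sym^k \cF)$. Theorem \ref{thm_general} therefore contains the case of Theorem \ref{thm_thorne} in which the monodromy group is $\SL_2$. For modular curves, it recovers the existence of Serre's limiting measure, and also the rationality in the weight of the generating series of Hecke traces \cite{FOP04}.

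Examples that need not factor through a curve arise from abelian schemes with real multiplication. Let $U_0$ be a component of the reduction of a Hilbert modular variety at a prime of good reduction. Let $\cF_0$ be one of the rank two summands of the first cohomology of the universal abelian scheme, twisted to have trivial determinant. Theorem \ref{thm_general} applies to every subvariety of $U_0$, to every ramified cover, and to every family of varieties over $U_0$. The cohomology outside the middle degree can have size comparable to $k$; this already happens for the blow-up of a point in a Hilbert modular threefold. In such cases the Lefschetz formula alone gives no information about an individual degree.

Finally, Theorem \ref{thm_proper}(1) does not extend as it stands to monodromy groups of higher rank. Let $C_0$ be a smooth projective curve carrying a sheaf $\cF_0$ with monodromy group $\SL_2$, and let $Y_0$ be the blow-up of $C_0^3$ along the small diagonal. For $a, b, c \geq 1$, the K\"unneth and blow-up formulae give
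\[ H^2( Y, \Sym^a \cF \boxtimes \Sym^b \cF \boxtimes \Sym^c \cF ) \cong ( \Sym^a \otimes \Sym^b \otimes \Sym^c )^{\SL_2}(-1). \]
This has dimension $1$ when $a + b + c$ is even and $a, b, c$ satisfy the triangle inequalities, and dimension $0$ otherwise. A non-zero exponential polynomial cannot vanish on an open cone, so this dimension is not a finite combination of characters of $\SU_2^3$ for all large $a, b, c$.
\begin{remark}
\begin{enumerate}
\item The example is compatible with equidistribution in each degree for general semi-simple monodromy, which we have not proved. Rank two is used in both parts of Proposition \ref{prop_tor}: they ensure that the discrepancy between a cohomology group and its analytic part has bounded dimension and can be controlled by weights.
\item On a curve, the moments of the limiting measure are sums over the points with central Frobenius \cite{Tho15}. In Theorem \ref{thm_proper} they are determined by the values $c_{i,n}(\pm 1)$. We do not know a geometric construction of the functions $c_{i,n}$.
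\end{enumerate}
\end{remark}

\end{document}
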